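\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\rar}{\longrightarrow}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Kalg}{K^{\mathrm{alg}}}

\begin{document}

\title{Framed disc operads and chromatic nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring spectrum $R$ acted on by the framed 2-discs operad carries an action of the circle. We prove that if $R$ has no $K(h-1)$-homology, then the Tate construction of this action on $K(h)\ot R$ vanishes. When the action is trivial we obtain the nilpotence theorems of Mathew--Naumann--Noel and Hahn, which are false for unframed $E_n$-rings for every finite $n$. For a finite framed $E_n$-ring of positive type we prove a finiteness theorem for the action of the maximal torus of $SO(n)$. It follows that no Moore spectrum, and no generalised Moore spectrum, is an algebra over the framed 2-discs.
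\end{abstract}

\section{Introduction}

The little $n$-discs operad $\D_n$ governs $n$-fold loop spaces \cite{May}. If the discs are allowed to turn, one obtains Getzler's framed discs operad $f\D_n$ \cite{Getzler}. Salvatore and Wahl \cite{SW} presented it as the semidirect product $\D_n\rtimes SO(n)$, and recognised its grouplike algebras as the $n$-fold loop spaces of $SO(n)$-spaces. Any space carries the trivial action, so every $n$-fold loop space can be framed. Many ring spectra can be framed as well, among them $BP$ and Ravenel's spectra $X(m)$, and a framing provides a circle action on Hochschild homology relative to the ring \cite{DHLSW}.

Our aim is to show that, for ring spectra, a framing imposes restrictions of a kind so far known for infinitely commutative rings. Mathew, Naumann and Noel \cite{MNN} proved May's nilpotence conjecture by showing that a rationally trivial $H_\infty$-ring is acyclic for all the Morava $K$-theories $K(h)$, $0<h<\infty$. Hahn \cite{Hahn} proved more generally that a $K(h-1)$-acyclic $H_\infty$-ring is $K(h)$-acyclic. Burklund \cite{Burklund} then showed that no finite amount of commutativity is enough for such a statement. For all $n$ and $h$, some generalised Moore spectrum of type $h$ is an $E_n$-ring. For instance $\Sph/p^{n+1}$ is an $E_n$-ring when $p$ is odd.

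Our main result (Theorem \ref{main}) is that rotations restore Hahn's theorem, already in dimension two. Write $\T=SO(2)$. For every framed $E_2$-ring $R$ and every $h\ge1$,
\[
K(h-1)\ot R=0\quad\Longrightarrow\quad (K(h)\ot R)^{t\T}=0 .
\]
No finiteness, connectivity or evenness is assumed. The Tate construction cannot be left out, because there are finite framed rings of every type (Example \ref{coind}).

What happens if the rotations act trivially? In that case the Tate construction detects $K(h)\ot R$, and we get the conclusion of Hahn's theorem. In particular integral homology detects whether the ring is zero (Corollary \ref{trivial}). This applies to rings over the genus zero Deligne--Mumford operad.

Which finite spectra can be framed? Let $E$ be a Lubin--Tate theory of height $h$ with residue field $\F_p$, and let $R$ be a finite framed $E_n$-ring of type $h\ge 1$. We prove that the homotopy fixed points of a maximal torus of $SO(n)$ on $E\ot R$ have finite homotopy groups (Theorem \ref{torus}). To the eyes of $E$, the torus therefore acts as if it had finite stabilisers. A numerical obstruction follows when $n\ge2$: the groups $E_0R$ and $E_1R$ have the same order (Corollary \ref{euler}).

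Can Burklund's multiplications be made invariant under rotation? They cannot. No generalised Moore spectrum admits any framed $E_2$-structure (Theorem \ref{moore}). So for every $n$ there is an $E_n$-ring which cannot be framed even in dimension two, in contrast with the situation for loop spaces.

\bigskip

The proof of the main theorem passes through algebraic $K$-theory. The annulus acts on the disc, so that $\THH(R)$ acts equivariantly on $R$. This observation is due to Horev \cite[Corollary 2.8]{DHLSW}. We then show that the unit of a suitable Tate construction factors through a $K$-theory spectrum, which vanishes by the purity theorem of Land--Mathew--Meier--Tamme and Clausen--Mathew--Naumann--Noel \cite{LMMT,CMNN}. The idea of mapping the $K$-theory of a $C_p$-Tate construction to a $\T$-Tate construction is Yuan's \cite{Yuan}. He used it to prove that $K$-theory does not vanish. We combine it with the cyclotomic Frobenius and use it in the opposite direction.

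For finite rings we regard $(E\ot R)^{h\T}$ as a coherent sheaf on the formal group of $E$. The main theorem removes the special fibre from its support. Adams operations force what is left to consist of torsion points, and these are removed by a power operation, in the spirit of \cite{MNN,Hahn}. At height one the same two loci appear in the work of Meyer and Wagner \cite{MW} on the Hochschild homology of Burklund's rings, and the case $h=1$ of Proposition \ref{unit} is close to their results and to \cite{BCM}.

We use the purity theorem as a black box, so we do not claim an independent proof of Hahn's theorem for $E_\infty$-rings.

\section{Framed ring spectra}

We work in the $\infty$-category of spectra, with smash product $\ot$ and unit $\Sph$. A \emph{ring} is an $E_1$-ring spectrum. For a compact Lie group $G$, a \emph{$G$-spectrum} is a spectrum with an action of $G$ in the Borel sense, that is, a functor from $BG$ to spectra. The sphere, and all coefficient spectra such as $K(h)$ and $E$, are given the trivial action.

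\begin{Def}
A \emph{framed $E_n$-ring} is a unital algebra in spectra over the operad $f\D_n=\D_n\rtimes SO(n)$.
\end{Def}

An algebra over $\D_n\rtimes G$ is a $G$-spectrum with a $\D_n$-algebra structure whose structure maps are $G$-equivariant \cite[Proposition 2.3]{SW}. In $\infty$-categorical terms, these algebras are the homotopy fixed points of the action of $G$ on the $\infty$-category of $E_n$-rings \cite[Remark 2.2]{DHLSW}. In particular a framed $E_n$-ring is an $SO(n)$-spectrum. When $n\ge2$ it restricts to a framed $E_2$-ring.

\begin{ex}
An $E_\infty$-ring is a framed $E_n$-ring with trivial action. If $Y$ is a pointed $SO(n)$-space, then $\Sigma^\infty_+\Omega^nY$ is a framed $E_n$-ring. Further examples are constructed in \cite{DHLSW}.
\end{ex}

\begin{ex}\label{coind}
Let $A$ be an $E_n$-ring. The right adjoint of the forgetful functor from framed $E_n$-rings sends $A$ to the limit, over $g\in SO(n)$, of the twists of $A$ by $g$. Limits are computed on underlying spectra, and twisting does not change these. Hence the function spectrum $F(SO(n)_+,A)$ is a framed $E_n$-ring. Informally, $c\in\D_n(k)$ acts by
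\[
c(f_1,\dots,f_k)(g)=(gc)\big(f_1(g),\dots,f_k(g)\big).
\]
Taking for $A$ one of Burklund's rings, we get finite framed $E_n$-rings of every type $h\ge1$.
\end{ex}

For $2i\le n$ let $\T^i\subset SO(n)$ be the torus that rotates the first $i$ coordinate planes.

\begin{lem}\label{partial}
Let $R$ be a framed $E_n$-ring, let $E$ be an $E_\infty$-ring and let $1\le i\le n/2$. Then $(E\ot R)^{h\T^{i-1}}$ is a framed $E_2$-ring, whose circle action is that of the last factor of $\T^i$. It is an $E$-module in $\T$-spectra.
\end{lem}

\begin{proof}
The inclusion of the $i$-th coordinate plane gives a map of operads $\D_2\to\D_n$. It is $\T^i$-equivariant if $\T^i$ acts on $\D_2$ through its last factor. So $R$ is an algebra over $\D_2\rtimes\T^i$, that is, a framed $E_2$-algebra in $\T^{i-1}$-spectra. Now apply the lax symmetric monoidal functor $(E\ot-)^{h\T^{i-1}}$, which takes values in $E$-modules.
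\end{proof}

Let $X$ and $Y$ be $G$-spectra and suppose that a $G$-map $\Sph\to Y$ is given. We call a $G$-map $Y\ot X\to X$ \emph{unital} if its restriction to $\Sph\ot X$ is equivariantly homotopic to the identity. The following two maps are all that we shall use of a framing.

\begin{prop}\label{maps}
Let $R$ be a framed $E_2$-ring and let $C\subset\T$ be a finite subgroup. There are
\begin{enumerate}
\item[(i)] a unital $\T$-map $\THH(R)\ot R\to R$;
\item[(ii)] a unital $C$-map $R^{\ot C}\ot R\to R$, where $C$ permutes the factors of $R^{\ot C}$.
\end{enumerate}
\end{prop}

\begin{proof}
Factorization homology with coefficients in $R$ is a symmetric monoidal functor on oriented surfaces and embeddings \cite{AF}. Its value on the disc is $R$ with the given action. Its value on the annulus is $\THH(R)$ with the standard action. Embed a small central disc and a disjoint concentric annulus in the unit disc. This embedding is $\T$-equivariant and gives (i), as in \cite[Corollary 2.8]{DHLSW}. For (ii), replace the annulus by a free $C$-orbit of small discs. Both maps are unital because the inclusion of the central disc is equivariantly isotopic to the identity.
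\end{proof}

\section{The nilpotence theorem}

We fix a prime $p$. Localisation at $p$ preserves framed rings, and we assume that framed rings are $p$-local unless we say otherwise. Let $T(h)$ be the telescope of a $v_h$-self map of a finite spectrum of type $h$. We put $K(0)=H\Q$ and $T(0)=\Sph[1/p]$, and we write $\Kalg$ for algebraic $K$-theory. We need the following results, in which $h\ge1$.

\begin{enumerate}
\item[(T1)] Spectra which are bounded above are $T(h)$-acyclic, and $p$-completion is a $T(h)$-equivalence. A $T(h)$-acyclic spectrum is $K(h)$-acyclic, and for rings the converse holds \cite[Lemmas 2.2 and 2.3]{LMMT}. For $p$-local spectra, $K(0)$ and $T(0)$ have the same acyclics.
\item[(T2)] (Purity.) If a ring $A$ is both $T(h-1)$-acyclic and $T(h)$-acyclic, then $\Kalg(A)$ is $T(h)$-acyclic \cite[Corollary 4.1]{LMMT}, \cite{CMNN}.
\item[(T3)] If $X$ is a $T(h)$-local $C_p$-spectrum, then $X^{tC_p}$ is $T(h)$-acyclic \cite{Kuhn}.
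\item[(T4)] If $X$ is a $\T$-spectrum which is bounded below, then the natural map $X^{t\T}\to(X^{tC_p})^{h(\T/C_p)}$ is a $p$-completion \cite[Lemma II.4.2]{NS}.
\end{enumerate}

We identify $\T$ with $\T/C_p$ in the usual way. Recall from \cite{NS} that the Tate constructions for $C_p$ and $\T$ are lax symmetric monoidal, that $\THH$ is symmetric monoidal, and that every ring $A$ has a natural $\T$-equivariant Frobenius
\[
\varphi:\THH(A)\rar\THH(A)^{tC_p}.
\]

Let $e=\tau_{\ge0}L_{T(h)}\Sph$ be the connective cover of the $T(h)$-local sphere, with the trivial action. Put $B=e^{tC_p}$. This is an $E_\infty$-ring with a residual action of $\T/C_p\cong\T$.

\begin{lem}\label{blue}
The ring $B$ is $T(h)$-acyclic.
\end{lem}

\begin{proof}
Let $Z=\tau_{<0}L_{T(h)}\Sph$. By (T3) it suffices to show that $Z^{tC_p}$ is $T(h)$-acyclic. The spectra $Z$ and $Z^{hC_p}$ are bounded above, so they are $T(h)$-acyclic. So is $Z_{hC_p}$, which is a colimit of copies of $Z$. The Tate construction is the cofibre of a map $Z_{hC_p}\to Z^{hC_p}$.
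\end{proof}

\begin{prop}\label{unit}
Let $h\ge1$ and let $A$ be a connective $p$-local ring with $K(h-1)\ot A=0$. Then the unit
\[
\Sph\rar\big(\THH(A)\ot e\big)^{t\T}
\]
becomes null after smashing with $T(h)$.
\end{prop}

\begin{proof}
The ring $A\ot B$ is $T(h-1)$-acyclic by (T1), and $T(h)$-acyclic by Lemma \ref{blue}. By purity, $T(h)\ot\Kalg(A\ot B)=0$.

The spectrum $\THH(B)$ is the free $E_\infty$-ring with $\T$-action on $B$ \cite[Proposition IV.2.2]{NS}. The residual action on $B$ therefore gives a $\T$-equivariant ring map $\THH(B)\to B$. Combining it with the Frobenius of $A$, we obtain $\T$-maps under $\Sph$
\begin{align*}
\THH(A\ot B)\simeq\THH(A)\ot\THH(B)&\rar\THH(A)^{tC_p}\ot e^{tC_p}\\
&\rar\big(\THH(A)\ot e\big)^{tC_p}.
\end{align*}
Take homotopy fixed points and precompose with the trace \cite{BGT}. We get maps
\[
\Sph\rar\Kalg(A\ot B)\rar\THH(A\ot B)^{h\T}\rar\Big(\big(\THH(A)\ot e\big)^{tC_p}\Big)^{h\T},
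\]
the first being the class of the free module of rank one. The trace sends this class to the unit, so the composite is the unit of the target.

Since $\THH(A)\ot e$ is connective, (T4) identifies the target with the $p$-completion of $(\THH(A)\ot e)^{t\T}$, compatibly with units. Completion is a $T(h)$-equivalence. After smashing with $T(h)$, the unit of $(\THH(A)\ot e)^{t\T}$ thus factors through $T(h)\ot\Kalg(A\ot B)=0$.
\end{proof}

\begin{thm}\label{main}
Let $h\ge1$ and let $R$ be a framed $E_2$-ring with $K(h-1)\ot R=0$. Then $(F\ot R)^{t\T}$ is $T(h)$-acyclic for every $T(h)$-local spectrum $F$. In particular
\[
(K(h)\ot R)^{t\T}=0 .
\]
\end{thm}

\begin{proof}
Let $A=\tau_{\ge0}R$. This ring is again $K(h-1)$-acyclic. For $h=1$ this is clear, and for $h\ge2$ it holds because $\tau_{<0}R$ is bounded above.

Put $X=F\ot R$ and $Y=\THH(A)\ot e$. The spectrum $F$ is a module over $L_{T(h)}\Sph$, hence over $e$. By Proposition \ref{maps}(i), $\THH(A)$ acts on $R$ through $\THH(R)$. Together these actions give a unital $\T$-map $Y\ot X\to X$. As the Tate construction is lax monoidal, the identity of $X^{t\T}$ factors as
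\[
\Sph\ot X^{t\T}\rar Y^{t\T}\ot X^{t\T}\rar(Y\ot X)^{t\T}\rar X^{t\T}.
\]
By Proposition \ref{unit} the first map is null after smashing with $T(h)$. Hence $T(h)\ot X^{t\T}=0$.

The spectrum $K(h)$ is $T(h)$-local. For $F=K(h)$ we find that $X^{t\T}$ is a $K(h)$-acyclic $K(h)$-module, so it is zero.
\end{proof}

\begin{cor}\label{trivial}
Let $R$ be a framed $E_2$-ring, not necessarily $p$-local, whose underlying $\T$-spectrum has trivial action.
\begin{enumerate}
\item[(i)] If $h\ge1$ and $R$ is $K(h-1)$-acyclic, then $R$ is $K(j)$-acyclic for all $h\le j<\infty$.
\item[(ii)] If $H\Z\ot R=0$, then $R=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We may localise at $p$. If $K(h)\ot R$ is not zero, it has a shift of $K(h)$ as a retract. The action being trivial, a shift of $K(h)^{t\T}$ is then a retract of $(K(h)\ot R)^{t\T}$. But $\pi_*K(h)^{t\T}=K(h)_*((t))$ is not zero, which contradicts Theorem \ref{main}. Now use induction on $j$.

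(ii) At each prime, $R$ is acyclic for $K(0)$ and for $K(\infty)=H\F_p$. By (i) it is acyclic for all the other Morava $K$-theories. So $R=0$ by the nilpotence theorem \cite[Theorem 3]{HS}.
\end{proof}

\begin{rem}
The trivialisation in Corollary \ref{trivial} need not be compatible with the multiplication. One exists whenever the action of $f\D_2$ extends to an operad with a contractible space of unary operations. The universal case is the homotopy quotient of $f\D_2$ by the circle. In positive arities Drummond-Cole \cite{DC} identified this quotient with the operad of stable curves of genus zero.

Some hypothesis on the action is necessary. The rings of Example \ref{coind} can be $K(h-1)$-acyclic without being $K(h)$-acyclic. For arbitrary actions we do not know whether the hypothesis of Theorem \ref{main} implies Tate vanishing at heights above $h$.
\end{rem}

\section{Rotations and the formal group}

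From now on $h\ge1$, and $E$ is the Lubin--Tate theory of a formal group of height $h$ over $\F_p$. It is a $K(h)$-local, hence $T(h)$-local, $E_\infty$-ring \cite{GH}. We have
\[
E_*=E_0[u^{\pm1}],\qquad E_0=\Z_p[[u_1,\dots,u_{h-1}]],\qquad |u|=2 .
\]
Let $\m=(p,u_1,\dots,u_{h-1})$ be the maximal ideal of $E_0$. We write $N/f$ for the cofibre of multiplication by $f$ on a module $N$, and $\bar E=E/(p,u_1,\dots,u_{h-1})$ for the iterated cofibre.

The spectrum $\bar E$ is an $E$-algebra \cite{Ang} whose homotopy is a graded field. Every $\bar E$-module is thus a sum of shifts of $\bar E$. Moreover $K(j)\ot\bar E$ vanishes exactly when $j\ne h$. We also recall that $E_*V$ is $\m$-power torsion when $V$ is a finite spectrum of type at least $h$; see \cite{HovS} for these facts.

Choose a coordinate $x$ of degree zero on the formal group of $E$, and put
\[
\Lambda=E^0(B\T)=E_0[[x]].
\]
The $k$-series $[k](x)$ is the Euler class of the $k$-th power $\lambda^k$ of the standard character $\lambda$. Let $A$ be an $E$-module in $\T$-spectra and let $N=A^{h\T}$. The cofibre sequences $S(W)_+\to S^0\to S^W$ for complex representations $W$, together with the Thom isomorphism, give the standard identifications
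\begin{equation}\label{gysin}
N/[k](x)\simeq A^{hC_k},\qquad N\simeq\lim_k N/x^k,\qquad N[x^{-1}]\simeq A^{t\T}.
\end{equation}
In particular $N/x\simeq A$.

For the rest of this section we fix $j\ge1$ and $a\in\m$, and we put
\[
C=C_{p^j},\qquad w=[p^{j-1}](x).
\]
The class $w$ restricts to zero on every proper subgroup of $C$.

\begin{lem}\label{norm}
If $V$ is a finite spectrum of type at least $h$, then
\[
(E\ot V^{\ot C})^{hC}[(aw)^{-1}]=0 .
\]
\end{lem}

\begin{proof}
For a finite spectrum $X$ let $\Phi(X)=(E\ot X^{\ot C})^{hC}[w^{-1}]$. This is a module over $\Phi(\Sph)=E^{hC}[w^{-1}]$. We show that the functor $\Phi$ is exact, following \cite[Proposition III.1.1]{NS}.

A cofibre sequence $X'\to X\to X''$ induces a finite $C$-equivariant filtration of $X^{\ot C}$. Its first term is $(X')^{\ot C}$ and its last quotient is $(X'')^{\ot C}$. The other quotients are sums indexed by nonempty proper subsets of $C$. Such a subset has a proper stabiliser, so these quotients are finite sums of spectra induced from proper subgroups $H\subset C$. For an $H$-spectrum $Z$ we have
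\[
(E\ot\mathrm{Ind}_H^CZ)^{hC}\simeq(E\ot Z)^{hH},
\]
and $w$ acts as zero on this. Hence $\Phi(X')\to\Phi(X)\to\Phi(X'')$ is a cofibre sequence.

An exact functor on finite spectra is determined by its value on $\Sph$. So there is an equivalence of $\Phi(\Sph)$-modules
\[
\Phi(V)\simeq\Phi(\Sph)\ot V\simeq\Phi(\Sph)\ot_E(E\ot V).
\]
Since $E_*V$ is $\m$-power torsion, $(E\ot V)[a^{-1}]=0$, and therefore $\Phi(V)[a^{-1}]=0$.
\end{proof}

The two parts of the next proposition concern the special fibre and the torsion points of the formal group respectively.

\begin{prop}\label{loci}
Let $A$ be a framed $E_2$-ring whose underlying $\T$-spectrum is an $E$-module. Assume that $\pi_*A$ is $\m$-power torsion. Then
\begin{enumerate}
\item[(i)] $\bar E\ot_EA^{t\T}=0$;
\item[(ii)] $A^{hC}[(aw)^{-1}]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
An $E$-module with $\m$-power torsion homotopy lies in the localising subcategory generated by $\bar E$. So $A$ is $K(i)$-acyclic for $0\le i<h$.

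(i) The $\T$-spectrum $A$ is a retract of $E\ot A$. By Theorem \ref{main}, $A^{t\T}$ is $T(h)$-acyclic. So is $\bar E\ot_EA^{t\T}$, which is obtained from it by taking finitely many cofibres. But this spectrum is a sum of shifts of $\bar E$, and $\bar E$ is not $T(h)$-acyclic. Hence it is zero.

(ii) By (T1) the ring $A$ is $T(i)$-acyclic for $0\le i<h$. It is therefore a filtered colimit of finite spectra of type at least $h$ \cite[Lemma 2.6]{LMMT}, and its unit factors as $\Sph\to V\to A$ with $V$ such a spectrum. Proposition \ref{maps}(ii) now gives a unital $C$-map $V^{\ot C}\ot A\to A$. Together with the action of $E$ it induces a pairing
\[
(E\ot V^{\ot C})^{hC}\ot A^{hC}\rar(E\ot V^{\ot C}\ot A)^{hC}\rar(E\ot A)^{hC}\rar A^{hC}.
\]
By unitality, the restriction of this pairing along $E^{hC}\to(E\ot V^{\ot C})^{hC}$ is the module structure of $A^{hC}$. By Lemma \ref{norm}, some power of $aw$ maps to zero in $\pi_0(E\ot V^{\ot C})^{hC}$. That power annihilates $\pi_*A^{hC}$.
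\end{proof}

\section{Finite framed rings}

Let $\psi$ be the continuous $E_0$-algebra automorphism of $\Lambda$ with $\psi(x)=[1+p](x)$. It is induced by an automorphism of the $E_\infty$-ring $E$, namely the Adams operation given by an element of the central subgroup $\Z_p^\times$ of the Morava stabiliser group \cite{GH}.

\begin{prop}\label{step}
Let $A$ be a framed $E_2$-ring whose underlying $\T$-spectrum is an $E$-module, with $\pi_0A$ and $\pi_1A$ finite. Assume that the $\Lambda$-module
\[
M=\pi_0A^{h\T}\oplus\pi_1A^{h\T}
\]
admits a $\psi$-semilinear bijection. Then $M$ is finite.
\end{prop}

\begin{proof}
Put $N=A^{h\T}$. By \eqref{gysin} the homotopy groups of $N/x^k$ are finite, and $\pi_*N$ is their limit. So $M$ is $x$-adically separated. Also $M/xM$ embeds in $\pi_0A\oplus\pi_1A$. It follows that $M$ is finitely generated over $\Lambda$, and that the only prime of its support which can contain $x$ is the maximal ideal. By Krull's principal ideal theorem the support has dimension at most one.

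We show that the support contains no other prime. Then $M$ has finite length, and is finite because the residue field is $\F_p$. Suppose that $\p$ is in the support and that $x\notin\p$. Then $O=\Lambda/\p$ is a complete local domain of dimension one, and $\p$ is minimal in the support.

We shall use the following form of Nakayama's lemma. Let $N'$ be an $E^{h\T}$-module with $\pi_0N'\oplus\pi_1N'$ finitely generated over $\Lambda$. If $N'_\p\ne0$ and $f\in\p$, then $(N'/f)_\p\ne0$. The module $N'/f$ satisfies the same finiteness condition, so this can be iterated.

\medskip\noindent
\emph{First case: $\m\subset\p$.} Applying the lemma to $p,u_1,\dots,u_{h-1}$ in turn, we get $(\bar E\ot_EN)_\p\ne0$. Since $x\notin\p$, this gives $\bar E\ot_EN[x^{-1}]\ne0$. By \eqref{gysin} this contradicts Proposition \ref{loci}(i).

\medskip\noindent
\emph{Second case: there is an element $a\in\m$ outside $\p$.} Then $\m O$ is a nonzero ideal of a one-dimensional local domain, so $O/\m O$ is finite. By completeness $O$ is a finitely generated $E_0$-module.

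The semilinear bijection of $M$ shows that $\psi$ preserves the support. So $\psi$ permutes the finitely many minimal primes of the support, and some positive power of $\psi$ preserves $\p$. This power acts on the fraction field of $O$, and fixes the subfield generated by the image of $E_0$. That subfield has finite index, so the action has finite order. Thus $\psi^r$ induces the identity of $O$ for some $r\ge1$, which means that
\[
[(1+p)^r-1](x)=0\quad\text{in } O .
\]
The integer $(1+p)^r-1$ is not zero, so it is a power of $p$ times a unit of $\Z_p$. Hence $[p^j](x)\in\p$ for some $j$. Take the least such $j$. We have $j\ge1$ because $x\notin\p$, and $w=[p^{j-1}](x)$ is not in $\p$.

By Nakayama's lemma $(N/[p^j](x))_\p\ne0$. As $aw\notin\p$, it follows from \eqref{gysin} that $A^{hC_{p^j}}[(aw)^{-1}]\ne0$. This contradicts Proposition \ref{loci}(ii).
\end{proof}

\begin{thm}\label{torus}
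Let $R$ be a framed $E_n$-ring and let $\T^m\subset SO(n)$ be a maximal torus, where $m=\lfloor n/2\rfloor$. Assume that the groups $E_0R$ and $E_1R$ are finite, as is the case when $R$ is a finite spectrum of type at least $h$. Then all the homotopy groups of $(E\ot R)^{h\T^m}$ are finite.
\end{thm}

\begin{proof}
Put $A_i=(E\ot R)^{h\T^i}$ for $0\le i\le m$. These are $E$-modules, so their homotopy is 2-periodic. We prove by induction that it is finite in each degree. For $i=0$ this is the hypothesis.

Let $i\ge1$. By Lemma \ref{partial}, $A_{i-1}$ is a framed $E_2$-ring and an $E$-module in $\T$-spectra, and $A_i=A_{i-1}^{h\T}$. The Adams operation of $E$, smashed with the identity of $R$, is a $\T^i$-equivariant self-equivalence of $E\ot R$. It induces a bijection of $\pi_*A_i$ which is semilinear over $E^0(B\T^i)$. In particular it is $\psi$-semilinear over the copy of $\Lambda$ that corresponds to the last circle. Proposition \ref{step} applies to $A_{i-1}$ and completes the induction.
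\end{proof}

\begin{cor}\label{euler}
Let $R$ be a framed $E_2$-ring such that $E_0R$ and $E_1R$ are finite. Then these two groups have the same order.
\end{cor}

\begin{proof}
Let $M_i=\pi_i(E\ot R)^{h\T}$, which is finite by Theorem \ref{torus}. The kernel and the cokernel of $x$ on $M_i$ have the same order, say $d_i$. The long exact sequence of the cofibre sequence
\[
(E\ot R)^{h\T}\stackrel{x}{\rar}(E\ot R)^{h\T}\rar E\ot R
\]
shows that both $E_0R$ and $E_1R$ have order $d_0d_1$.
\end{proof}

\section{Moore spectra}

A \emph{generalised Moore spectrum} of type $h\ge1$ is a $p$-local finite spectrum $V$ with
\[
BP_*V\cong BP_*/(p^{i_0},v_1^{i_1},\dots,v_{h-1}^{i_{h-1}})
\]
for some positive integers $i_0,\dots,i_{h-1}$. The Moore spectra $\Sph/p^k$ are the examples of type one.

\begin{thm}\label{moore}
Let $V$ be a generalised Moore spectrum of type $h\ge1$. None of the spectra $V$, $L_{T(h)}V$ and $L_{K(h)}V$ underlies a framed $E_2$-ring, for any multiplication and any action of the circle.

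Consequently, for every $n\ge2$ and $h\ge1$ there is a finite $E_n$-ring of type $h$ whose underlying spectrum admits no framed $E_2$-structure.
\end{thm}

\begin{proof}
Since $V$ is finite of type $h$, its $T(h)$- and $K(h)$-localisations are $L_h^fV$ and $L_hV$. So the three spectra have the same $E$-homology. By Landweber exactness it is $E_*/(p^{i_0},\dots,v_{h-1}^{i_{h-1}})$. This is finite and nonzero in even degrees, and zero in odd degrees. Corollary \ref{euler} excludes a framed structure. The last assertion follows by taking $V$ to be one of Burklund's $E_n$-rings \cite{Burklund}.
\end{proof}

At height one the obstruction can be read off from ordinary homology.

\begin{thm}\label{homology}
Let $R$ be a framed $E_2$-ring, not necessarily $p$-local, whose underlying spectrum is finite and rationally trivial. Then
\[
\prod_i\big|H_{2i}(R;\Z)\big|=\prod_i\big|H_{2i+1}(R;\Z)\big| .
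\]
\end{thm}

\begin{proof}
We may work one prime at a time. Take $h=1$. For a rationally trivial $p$-local finite spectrum $V$ put
\[
\chi_E(V)=|E_0V|\,/\,|E_1V|,\qquad\chi_H(V)=\prod_i|H_i(V;\Z)|^{(-1)^i}.
\]
Both invariants are multiplicative in cofibre sequences, and both take the value $p^{(-1)^d}$ on $\Sigma^d\Sph/p$. Suppose that $V\ne0$ and let $H_d(V;\Z)=\pi_dV$ be its lowest nonzero homology group. An element of order $p$ in this group gives a map $\Sigma^d\Sph/p\to V$ which is injective in homology. Its cofibre has smaller total homology, so $\chi_E=\chi_H$ by induction. Finally $\chi_E(R_{(p)})=1$ by Corollary \ref{euler}.
\end{proof}

\begin{ex}
A rationally trivial finite spectrum has an even number of cells. If it is nonzero and has two cells, its homology lies in a single degree. By Theorem \ref{homology}, a nonzero finite framed $E_2$-ring which is rationally trivial therefore has at least four cells. The bound is attained. For $p$ odd, $\Sph/p^3$ is an $E_2$-ring \cite{Burklund}, and Example \ref{coind} gives a framed $E_2$-ring
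\[
F(\T_+,\Sph/p^3)\simeq\Sph/p^3\vee\Sigma^{-1}\Sph/p^3 .
\]
\end{ex}

\end{document}
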